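\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{L^2_a(\D)}
\newcommand{\dd}{\,dA}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\numberwithin{equation}{section}
\begin{document}

\title[Toeplitz commutators with one arbitrary symbol]{Toeplitz commutators on the harmonic Bergman space with one analytic and one arbitrary symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a nonconstant bounded analytic function on the unit disk, and let $\psi$ be any bounded measurable function. We prove that the Toeplitz operators $T_f$ and $T_\psi$ commute on the harmonic Bergman space if and only if $\psi$ is an affine function of $f$. This is the harmonic counterpart of the theorem of Axler, \v Cu\v ckovi\'c, and Rao. The same result holds on the half-plane, and it yields a characterization of compactness of $[T_f,T_\psi]$ in terms of $f$ and the Berezin transform of $\psi$. No regularity of $\psi$ is assumed in either theorem. The proof shows that a nonanalytic commuting symbol would force $f$ to continue analytically across the circle, then to satisfy an algebraic relation on the circle, and finally to be rational, a case that can be excluded. As a consequence, $T_fT_\psi$ is a Toeplitz operator with bounded symbol only when $\psi$ is constant.
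\end{abstract}
\maketitle

\section{Introduction}

On the Bergman space, a Toeplitz operator with bounded symbol that commutes with a nonscalar analytic Toeplitz operator is itself analytic \cite{ACR}. On the harmonic Bergman space, even the case of a coanalytic second symbol was settled only recently \cite{TWZ}. We determine all bounded measurable symbols whose Toeplitz operators commute with a given analytic one, either exactly or modulo compact operators.

Let $\D$ be the unit disk, $\T$ its boundary, and $\HH$ the right half-plane. Put $dA=\pi^{-1}dx\,dy$. For $D=\D$ or $D=\HH$, let $P$ and $Q$ be the orthogonal projections of $L^2(D,dA)$ onto the Bergman space $L^2_a(D)$ and the harmonic Bergman space $b^2(D)$. Then
\begin{equation}\label{eq:Q}
 Qu=\overline{P\bar u}+P_0u,
\end{equation}
where $P_0$ is the projection onto $z\A$ if $D=\D$, and $P_0=P$ if $D=\HH$. The Bergman kernel $K_v(\zeta)$ is $(1-\zeta\bar v)^{-2}$ on $\D$ and $(\zeta+\bar v)^{-2}$ on $\HH$. A symbol $\psi\in L^\infty(D)$ defines the Toeplitz operators
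\[
 \mathsf T_\psi=PM_\psi|_{L^2_a(D)},\qquad T_\psi=QM_\psi|_{b^2(D)},
\]
where $M_\psi$ is multiplication by $\psi$. Symbols that agree almost everywhere are identified.

Brown and Halmos \cite{BH} solved the commuting problem on the Hardy space. On the Bergman space, Axler and \v Cu\v ckovi\'c \cite{AC} treated two harmonic symbols. Axler, \v Cu\v ckovi\'c, and Rao \cite{ACR} then treated one analytic and one arbitrary bounded symbol. Their proof uses the identity $\mathsf T_f^{\,n}=\mathsf T_{f^n}$ for analytic $f$, together with an approximation theorem of Bishop.

That identity fails on $b^2(\D)$, where a small Hankel operator couples the analytic and coanalytic parts \cite{GZ}. Choe and Lee \cite{CL99} characterized commuting analytic pairs and asked whether nonconstant analytic and coanalytic symbols can give commuting operators. They ruled this out under a noncyclicity assumption \cite{CL04}, and Tian, Wang, and Zhao \cite{TWZ} did so in general. Cui, Huang, Lu, and Zu \cite{CHLZ} classified the finite-rank and the compact commutators with two bounded harmonic symbols. Cui and Huang \cite{CH} extended this to finite sums of products of two operators.

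All these results on $b^2(\D)$ require both symbols to be harmonic. To our knowledge, the results allowing a general second symbol require a special first symbol. Dong and Zhou \cite{DZ} treated monomials. Iqtaish, Louhichi, and Yousef \cite{ILY} treated $z+\bar g$, for a second symbol whose angular Fourier series terminates above. Our first theorem covers every bounded analytic function and every bounded second symbol.

\begin{theorem}\label{thm:commute}
Let $D=\D$ or $D=\HH$. Let $f\in H^\infty(D)$ be nonconstant, and let $\psi\in L^\infty(D)$.
\begin{enumerate}
\item[\rm(i)] The compression of $[T_f,T_\psi]$ to $L^2_a(D)$ is zero if and only if $\psi$ is analytic.
\item[\rm(ii)] $[T_f,T_\psi]=0$ if and only if $\psi=c_1f+c_2$ for some $c_1,c_2\in\C$.
\end{enumerate}
\end{theorem}

Taking $\psi=\bar g$ recovers the theorem of \cite{TWZ} for bounded symbols. The boundedness of $\psi$ cannot be replaced by that of $T_\psi$; see Example~\ref{ex:unbounded}.

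The half-plane case leads to a compactness criterion on the disk. Let
\[
 \widetilde\psi(v)=K_v(v)^{-1}\int_D\psi\,|K_v|^2\dd
\]
be the Berezin transform formed with the analytic kernel. For $z\in\D$ and $R>0$, put $D(z,R)=\{w\in\D:|z-w|<|1-\bar zw|\tanh R\}$ and
\[
 d_R(z)=\inf_{|\delta|^2+|\gamma|^2=1}\ \sup_{w\in D(z,R)}
 \bigl|\delta[f(w)-f(z)]+\gamma[\widetilde\psi(w)-\widetilde\psi(z)]\bigr|.
\]

\begin{theorem}\label{thm:compact}
For $f\in H^\infty(\D)$ and $\psi\in L^\infty(\D)$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $[T_f,T_\psi]$ is compact on $b^2(\D)$;
\item[\rm(ii)] as $|z|\to1$,
\[
 (1-|z|^2)^2|f'\,\db\widetilde\psi|
 +(1-|z|^2)^3|f'\,\partial^2\widetilde\psi-f''\,\partial\widetilde\psi|\longrightarrow0;
\]
\item[\rm(iii)] $d_R(z)\to0$ as $|z|\to1$ for some, or equivalently every, $R>0$.
\end{enumerate}
\end{theorem}

A bounded harmonic function equals its Berezin transform, so for harmonic $\psi$ these are the conditions of \cite[Theorem~1.2]{CHLZ}. Once $\psi$ is arbitrary, analyticity of $f$ is needed. Example~\ref{ex:harmonic} shows that Theorem~\ref{thm:compact}, and Theorem~\ref{thm:commute} on $\HH$, both fail for a harmonic first symbol. We do not settle exact commutativity on $\D$ for a harmonic and an arbitrary symbol, nor the finite-rank problem with an arbitrary symbol.

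Section~\ref{sec:commute} proves Theorem~\ref{thm:commute}. Its main step is a continuation argument with a uniform radius, based on a quantitative form of the theorem of \cite{ACR}. Section~\ref{sec:compact} deduces Theorem~\ref{thm:compact} by the rescaling method of \cite{CHLZ}. Section~\ref{sec:examples} contains consequences and examples.

\section{Vanishing commutators}\label{sec:commute}

Throughout this section, $f\in H^\infty(D)$ is nonconstant and $\psi\in L^\infty(D)$. The letters $c,C$ denote positive constants that may change from line to line. For $v\in D$, let $F_v$ be the primitive of $f-f(v)$ that vanishes at $v$.

\begin{lemma}\label{lem:kernel}
We have $T_f\overline{K_v}=f(v)\overline{K_v}+G^f_v$, where $G_v^f=P_0(f\overline{K_v})$ is given by
\[
 G^f_v(\zeta)=\frac{\zeta^2F_v'(\zeta)}{(\zeta-v)^2}-\frac{2\zeta vF_v(\zeta)}{(\zeta-v)^3}\ \text{ on }\D,
 \qquad
 G^f_v(\zeta)=\frac{F_v'(\zeta)}{(\zeta-v)^2}-\frac{2F_v(\zeta)}{(\zeta-v)^3}\ \text{ on }\HH.
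\]
In particular, $G_v^f(v)$ equals $vf'(v)+v^2f''(v)/6$ on $\D$ and $f''(v)/6$ on $\HH$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:Q} and $P(\bar fK_v)=\overline{f(v)}K_v$. Let $F'=f$. We claim that $P(f\overline{K_v})(\zeta)$ equals
\[
 \partial_\zeta\partial_v\Bigl[\zeta v\,\frac{F(\zeta)-F(v)}{\zeta-v}\Bigr]\ \text{ on }\D,
 \qquad
 \partial_\zeta\partial_v\,\frac{F(\zeta)-F(v)}{\zeta-v}\ \text{ on }\HH.
\]
The disk formula appears in \cite[Section~2]{CHLZ}. In either case, both sides equal $K_a(\zeta)K_a(v)$ when $f=K_a$, so they agree for all $f\in L^2_a(D)$. For $f\in H^\infty(\HH)$, apply this to $f(\zeta)(1+\varepsilon\zeta)^{-2}$ and let $\varepsilon\to0$.

Now carry out the differentiation, and on $\D$ subtract $P(f\overline{K_v})(0)=f(v)$. The values at $\zeta=v$ follow from the Taylor expansion of $F_v$.
\end{proof}

To treat the two domains together, define $\chi:\D\to D$ and a weight $\varrho$ by
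\[
\begin{aligned}
 \chi(z)&=z,&\varrho(z)&=1-|z|^2&&\text{if }D=\D,\\
 \chi(z)&=\frac{1+z}{1-z},&\varrho(z)&=(1-|z|^2)\frac{1-z}{1-\bar z}&&\text{if }D=\HH.
\end{aligned}
\]
Then $|\varrho|=1-|z|^2$, and $\db\varrho$ is $-z$ or $\overline{\chi'}/\chi'$, respectively. For $p\in\A$ and $\phi\in C^1(\C)$, set
\begin{equation}\label{eq:mu}
 \mu(p\phi)=-\int_\D(\psi\circ\chi)\,p\,\db(\varrho\phi)\dd,
 \qquad\text{so that}\qquad
 |\mu(p\phi)|\le C\|p\|_2\|\phi\|_{C^1(\overline\D)}.
\end{equation}
Let $\Lambda(p)=\mu(p)$, a bounded functional on $\A$. For such a functional $\ell$ and $h\in H^\infty(\D)$, write $(h\ell)(p)=\ell(hp)$. Put
\[
 \kappa_a(z)=z(1-|z|^2)-\frac{(1-|z|^2)^2}{\bar a-\bar z},
 \qquad \Psi_a(p)=\mu(p\kappa_a)\qquad(|a|>1).
\]
Finally, let
\[
 V=\bigl\{(s,r)=\bigl(F'\circ\chi,\ 2(F\circ\chi)/\chi'\bigr):F'\in\spn\{1,f\}\bigr\}.
\]
This is a three-dimensional subspace of $H^\infty(\D)\times H^\infty(\D)$, and we fix an inner product on it. Linearly independent analytic functions have nonzero Wronskian. Hence
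\begin{equation}\label{eq:wronskian}
 s_1r_2-s_2r_1\not\equiv0\quad\text{for linearly independent }(s_1,r_1),(s_2,r_2)\in V.
\end{equation}

\begin{proposition}\label{prop:relations}
Suppose that the compression of $[T_f,T_\psi]$ to $L^2_a(D)$ is zero. Then
\begin{equation}\label{eq:almost}
 \|[\mathsf T_{\psi\circ\chi},M_{f\circ\chi}]p\|_2\le C\|p\Lambda\|\qquad(p\in H^\infty(\D)).
\end{equation}
Moreover, for $|a|>1$ there is $(s,r)\in V$ with $s=f\circ\chi-f(\chi(1/\bar a))$ and
\begin{equation}\label{eq:relation}
 s\Psi_a=r\Lambda.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:Q}, the hypothesis says that
\begin{equation}\label{eq:compression}
 \langle[\mathsf T_\psi,M_f]p,q\rangle=\int_D\psi\,p\,P_0(f\bar q)\dd\qquad(p,q\in L^2_a(D)).
\end{equation}
On $\D$, the right side is $\Lambda(p\,P_0(f\bar q)/z)$. On $\HH$, it is $-\Lambda(Up\cdot UP(f\bar q))$, where $Up=\chi'\,(p\circ\chi)$ is unitary. This proves \eqref{eq:almost}.

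Taking $q=K_v$ in \eqref{eq:compression} gives
\begin{equation}\label{eq:annihilate}
 \int_D\psi\,p\,\bigl(F_v'\overline{K_v}-G_v^f\bigr)\dd=0\qquad(p\in L^2_a(D)).
\end{equation}
By Lemma~\ref{lem:kernel} and direct differentiation, $(\zeta-v)^3(F_v'\overline{K_v}-G^f_v)$ equals
\begin{align*}
 &v\,\db\Bigl[\frac{(\zeta-v)(1-|\zeta|^2)^2}{1-v\bar\zeta}F_v'-2(1-|\zeta|^2)F_v\Bigr]&&\text{on }\D,\\
 &-\db\Bigl[\frac{(\zeta-v)(\zeta+\bar\zeta)^2}{\bar\zeta+v}F_v'-2(\zeta+\bar\zeta)F_v\Bigr]&&\text{on }\HH.
\end{align*}
Let $w=1/\bar a$, $v=\chi(w)$, and $\zeta=\chi(z)$, and let $(s,r)\in V$ come from $F_v$. Since $\kappa_a=(1-|z|^2)(z-w)/(1-w\bar z)$, the two brackets are
\[
 \varrho\,(\kappa_as-r)\qquad\text{and}\qquad 4(1-z)^{-4}\varrho\,(\kappa_as-r).
\]
Apply \eqref{eq:annihilate} to $(\zeta-v)^3p$. On $\D$ we allow any $p\in\A$, and on $\HH$ any $p$ with $Up\in(1-z)^4\A$. The result is \eqref{eq:relation}.
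\end{proof}

From here until the proof of Theorem~\ref{thm:commute}, we write $f,\psi$ for $f\circ\chi,\psi\circ\chi$. We assume that \eqref{eq:almost} and \eqref{eq:relation} hold and that \emph{$\psi$ is not analytic}, and we seek a contradiction.

Let $\Sigma\subset\overline\D$ be the closure of the support of the distribution $\db\psi$ in $\D$. It is nonempty. Let $\Omega$ be the unbounded component of $\C\setminus\Sigma$. We have
\begin{equation}\label{eq:local}
 \mu(p\phi)=0\quad\text{if $\phi=0$ near $\Sigma$, or if $\phi\in C^\infty$ and $\phi\,\db\psi=0$ in $\D$}.
\end{equation}
To see this, multiply $\varrho\phi$ in \eqref{eq:mu} by a cutoff in $C_c^\infty(\D)$ that equals $1$ for $|z|\le1-\varepsilon$ and has gradient $O(1/\varepsilon)$. The integral is then zero, and the error tends to zero because $|\varrho|=1-|z|^2$.

Thus each $p\mu$ is a distribution of order at most one supported in $\Sigma$. In particular, $\Psi_a$ is defined for all $a\in\Omega$ and is antiholomorphic there.

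The theorem of \cite{ACR}, combined with \eqref{eq:almost}, shows that $h\Lambda\ne0$ whenever $h\ne0$. We need a lower bound valid for every power of $h$. As in \cite{ACR}, we iterate the commutation relation, but we replace Bishop's theorem by an explicit approximation.

\begin{lemma}\label{lem:lower}
For each norm-compact set $\mathcal H\subset H^\infty(\D)\setminus\{0\}$ there is $c>0$ such that
\[
 \|h^n\Lambda\|\ge c^n\qquad(h\in\mathcal H,\ n\ge1).
\]
\end{lemma}

\begin{proof}
Otherwise there are $h_k\to h$ in $\mathcal H$, integers $n_k\ge1$, and $\varepsilon_k\to0$ with $\|h_k^{n_k}\Lambda\|\le\varepsilon_k^{n_k}$. Then $\|h_k^{mn_k}\Lambda\|\le(C\varepsilon_k^{1/m})^{mn_k}$ for $m\ge1$. Letting $m$ grow slowly with $k$, we may assume $n_k\to\infty$. Write $n=n_k$ and $\varepsilon=\varepsilon_k$.

We show that $\psi$ is analytic near every $a\in\D$ with $h(a)f'(a)\ne0$. The remaining points are isolated and $\psi$ is bounded, so this gives a contradiction.

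Subtracting a constant, assume $f(a)=0$. Choose a disk $\Delta\Subset\D$ centered at $a$ such that $f$ is univalent near $\overline\Delta$. Choose a real $\vartheta\in C_c^\infty(\Delta)$ equal to $1$ near $a$. Put
\[
 e=\frac{f}{f'(a)(z-a)},\qquad
 E_n(x)=\sum_{i=n}^{2n-1}\binom{2n-1}{i}x^i(1-x)^{2n-1-i}.
\]
The quotients $E_n(x)/x^n$ and $(1-E_n(x))/(1-x)^n$ are polynomials, bounded by $C^n$ on bounded sets. Let $\tau_n$ be the Taylor polynomial of degree $n$ of $f'$ at $a$. For large $k$, set
\[
 p=E_n\bigl(e\,h_k/h_k(a)\bigr),\qquad q=E_n(e)\,\tau_n.
\]
The functions $p$, $q$, and $p/h_k^n$ are analytic and bounded by $C^n$. In particular, $\|p\Lambda\|\le C^n\varepsilon^n$. Moreover,
\begin{equation}\label{eq:approx}
 |q-\vartheta f'|+|\db\vartheta|\le(C|f|)^n\ \text{ on }\D,
 \qquad |p-1|\le(C|f|)^n\ \text{ on }\Delta.
\end{equation}
Off $\Delta$ this holds because $|e|\le C|f|$. Near $a$ it holds because $e(a)=1$ and $|z-a|\le C|f|$. On the rest of $\Delta$, the function $|f|$ is bounded below.

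Let $u=\psi p-\mathsf T_\psi p$, so that $\|u\|_2\le C^n$. For $|\lambda|\le1$ and $g\in\A$, a telescoping sum and \eqref{eq:almost} give
\[
 \Bigl|\int_\D u\,(f-\lambda)^m\bar g\dd\Bigr|
 =\bigl|\langle[\mathsf T_\psi,M_{f-\lambda}^m]p,g\rangle\bigr|
 \le C^{m+n}\varepsilon^n\|g\|_2.
\]
Let $\gamma=e^{-t|f-\lambda|^2}$ with $t=Mn$, where $M\ge1$. Expanding the exponential yields
\begin{equation}\label{eq:gauss}
 \Bigl|\int_\D u\,(f-\lambda)\gamma\,\bar q\dd\Bigr|\le C^ne^{Ct}\varepsilon^n.
\end{equation}
None of the constants so far depends on $k$, $M$, or $\lambda$.

Given $\theta>0$, choose $\delta$ small and then $M$ large so that $(C|f|)^n\gamma\le\theta^n$ on $\D$ for $|\lambda|\le\delta$. This is possible, as one sees by treating $|f|\le2\delta$ and $|f|>2\delta$ separately. By \eqref{eq:approx},
\[
 \db(\vartheta\gamma)=-t(f-\lambda)\gamma\,\bar q+O(t\theta^n),
 \qquad (p-1)\,\db(\vartheta\gamma)=O(t\theta^n).
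\]
Since $\mathsf T_\psi p$ is analytic, $\int u\,\db(\vartheta\gamma)\dd=\int\psi p\,\db(\vartheta\gamma)\dd$. With \eqref{eq:gauss}, this gives
\[
 t\Bigl|\int_\D\psi\,\db(\vartheta\gamma)\dd\Bigr|
 \le t^2C^n\bigl(\theta^n+e^{CMn}\varepsilon^n\bigr).
\]
For $\theta=1/(2C)$, the right side tends to zero as $k\to\infty$.

The left side is the modulus of the convolution of the approximate identity $te^{-t|\lambda|^2}$ with the image of $\vartheta\,\db\psi$ under $f$. That image therefore vanishes for $|\lambda|<\delta$. Since $f$ is univalent on $\Delta$, we conclude that $\db\psi=0$ near $a$.
\end{proof}

For $a\in\Omega$, let
\[
 N_a=\{(s,r)\in V:s\Psi_a=r\Lambda\}.
\]
Two elements of $N_a$ satisfy $(s_1r_2-s_2r_1)\Lambda=0$. By \eqref{eq:wronskian} and Lemma~\ref{lem:lower}, $\dim N_a\le1$. On the other hand, \eqref{eq:relation} shows that the $3\times3$ minors of the map $(s,r)\mapsto s\Psi_a-r\Lambda$ vanish for $|a|>1$, and hence throughout $\Omega$. Thus the spaces $N_a$ form an antiholomorphic line bundle over $\Omega$.

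The next lemma is the main step. Its radius does not depend on the distance to $\Sigma$. We write $\Delta(a,\rho)$ for a Euclidean disk.

\begin{lemma}\label{lem:continuation}
There are $\rho,c,C>0$ with the following property. Let $a_0\in\Omega$ with $|a_0|\le2$, and let $x_0=(s_0,r_0)\in N_{a_0}$ be a unit vector. Then $\|s_0\|_\infty\ge c$, and there is an antiholomorphic map $x:\Delta(a_0,\rho)\to V$ such that
\[
 \|x(a)-x_0\|\le C|a-a_0|,
\]
and $x(a)\in N_a$ whenever, in addition, $|a-a_0|<\dist(a_0,\Sigma)$.

In particular, $f$ extends analytically to a neighborhood of $\overline\D$.
\end{lemma}

\begin{proof}
All constants in this proof are independent of $a_0$, $x_0$, and $j$. Take the local section $x=(s,r)$ normalized by $\langle x(a),x_0\rangle=1$. With $t=\bar a-\bar a_0$, write
\[
 x(a)=\sum_{j\ge0}x_jt^j,\qquad x_j=(s_j,r_j),\qquad \Psi_a=\sum_{j\ge0}\Psi^{(j)}t^j.
\]
Then $x_j\perp x_0$ for $j\ge1$. It suffices to prove $\|x_j\|\le C^j$; the assertion $x(a)\in N_a$ then follows from the identity theorem.

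For $j\ge1$, the coefficient of $t^j$ in $\kappa_a$ is $(1-|z|^2)^2(\bar z-\bar a_0)^{-j-1}$. Its product with $(z-a_0)^{j+3}$ is a $C^1$ function whose norm in $C^1(\overline\D)$ is at most $C(j+1)$. The case $j=0$ is similar. By \eqref{eq:mu} and \eqref{eq:local},
\begin{equation}\label{eq:twist}
 \|(z-a_0)^{j+3}\Psi^{(j)}\|\le C(j+1)\qquad(j\ge0).
\end{equation}
For $j=0$ this gives $\|(z-a_0)^3r_0\Lambda\|\le C\|s_0\|_\infty$. If $s_0$ is small, then $(z-a_0)^3r_0$ lies in a fixed compact subset of $H^\infty\setminus\{0\}$. Lemma~\ref{lem:lower} therefore gives $\|s_0\|_\infty\ge c$.

Put $\sigma=s-s_0$ and $W=s_0r-r_0s=\sum_{j\ge1}W_jt^j$. The relation $s\Psi_a=r\Lambda$ implies
\[
 (s_0+\sigma)(s_0\Psi_a-r_0\Lambda)=W\Lambda.
\]
Multiply by $\sum_{l=1}^js_0^{j-l}(-\sigma)^{l-1}$, which turns $s_0+\sigma$ into $s_0^j-(-\sigma)^j$. Both $\sigma$ and $s_0\Psi_a-r_0\Lambda$ vanish at $t=0$. Taking the coefficient $[t^j]$ of $t^j$ therefore gives
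\begin{equation}\label{eq:recursion}
 s_0^{j+1}\Psi^{(j)}=s_0^{j-1}W_j\Lambda+\sum_{l=2}^js_0^{j-l}B_{l,j}\Lambda,
 \qquad B_{l,j}=[t^j]\bigl((-\sigma)^{l-1}W\bigr).
\end{equation}
With $y(t)=\sum_{i\ge1}\|x_i\|t^i$, we have $\|B_{l,j}\|_\infty\le C^l[t^j]y^l$.

Fix $j\ge1$ with $x_j\ne0$, and set
\[
 g=(z-a_0)\frac{W_j}{\|x_j\|},\qquad h=s_0g,\qquad v_n=\|h^n\Lambda\|.
\]
The vectors $x_0$ and $x_j/\|x_j\|$ are orthonormal, and $\|s_0\|_\infty\ge c$. By \eqref{eq:wronskian}, $h$ belongs to a fixed compact subset of $H^\infty\setminus\{0\}$. Lemma~\ref{lem:lower} gives a constant $b$ such that $b^nv_n\ge2^n$ for all $n\ge1$.

Also $b^mv_m\le C_1^j$ for $0\le m\le j+3$. Fix an integer $C_2$ with $2^{C_2}>C_1$, and choose $n\in[0,C_2j]$ maximizing $b^nv_n$. Then
\begin{equation}\label{eq:choice}
 j+4\le n\le C_2j,\qquad v_n\ge c^j,\qquad v_{n-l}\le b^lv_n\quad(0\le l\le n).
\end{equation}
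Multiplying \eqref{eq:recursion} by $g^{n-1}s_0^{n-j}$, we obtain
\[
 h^{n-1}W_j\Lambda=h^{n-1}s_0^2\Psi^{(j)}-\sum_{l=2}^jg^{l-1}B_{l,j}h^{n-l}\Lambda.
\]
The left side has norm at least $c\|x_j\|v_n$, since its product with $(z-a_0)s_0$ is $\|x_j\|h^n\Lambda$. The first term on the right has norm at most $C^j$, by \eqref{eq:twist}. Dividing by $v_n$ and using \eqref{eq:choice}, we find
\[
 \|x_j\|\le C^j+\sum_{l=2}^jC^l\,[t^j]y^l.
\]
This also holds when $x_j=0$, and its right side involves only $x_1,\dots,x_{j-1}$. By induction, $\|x_j\|$ is at most the $j$th coefficient of the power series $Y$ determined by
\[
 Y=\frac{Ct}{1-Ct}+\frac{C^2Y^2}{1-CY},\qquad Y(0)=0.
\]
The implicit function theorem shows that $Y$ converges near $0$. This proves the required bound.

Finally, write the first component of $x(a)$ as
\begin{equation}\label{eq:coefficients}
 s_a=\alpha(a)f+\beta(a).
\end{equation}
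If $1<|a_0|\le2$, then $s_0=\alpha(a_0)(f-f(1/\bar a_0))$, so $|\alpha(a_0)|\ge c$. Hence $\alpha$ has no zero in a disk of fixed radius about $a_0$, and $-\beta/\alpha$ continues $f(1/\bar a)$ to that disk. The Taylor series of $f$ at the points of $\D$ thus have radii of convergence bounded below, and the last assertion follows.
\end{proof}

We next compare this continuation with $f$ at the boundary of $\Omega$.

\begin{lemma}\label{lem:contact}
In Lemma~\ref{lem:continuation}, suppose that $d=\dist(a_0,\Sigma)<\rho$, and let $z_0\in\Sigma$ satisfy $|z_0-a_0|=d$. With the notation \eqref{eq:coefficients}, put $m(z)=\alpha(z)f(z)+\beta(z)$. Then $m\,\db\psi=0$ in the intersection of $\D$ with a neighborhood of $z_0$. In particular, $m(z_0)=0$.
\end{lemma}

\begin{proof}
Take a smooth cutoff $\vartheta$, supported where $m$ is defined and equal to $1$ on a disk $\Delta_1$ about $z_0$. Write $x(a)=(s_a,r_a)$, and set
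\[
 \nu=\vartheta m(1-|z|^2)^2\mu,\qquad
 H_a=z(1-|z|^2)s_a-r_a-(1-|z|^2)^2\,\frac{s_a-\vartheta m}{\bar a-\bar z}.
\]
For $a\in\Delta_1$ the singularity at $z=a$ is removable, because $\alpha$ and $\beta$ are antiholomorphic. Thus $H_a\mu$ is a distribution supported in $\Sigma$ that depends antiholomorphically on $a\in\Delta(a_0,d)\cup\Delta_1$. For $a\in\Delta(a_0,d)$, the relation $x(a)\in N_a$ reads
\begin{equation}\label{eq:cauchy}
 \nu\Bigl(\frac{p}{\bar a-\bar z}\Bigr)=(H_a\mu)(p).
\end{equation}
This holds for polynomials $p$. By Runge's theorem, it holds for all $p$ analytic near $\C\setminus\Omega$.

Let $z_1=(a_0+z_0)/2$ and $\tau(z)=d/(2(z-z_1))$. Then $\tau$ is analytic near $\C\setminus\Omega$, $|\tau|\le1$ on $\Sigma$, and $|\tau(z_0)|=1$. The closure of $\Delta(z_1,d/2)$ lies in $\Delta(a_0,d)\cup\{z_0\}$. Hence, for some $\theta<1$, the closure of $\Delta(z_1,d/(2\theta))$ lies in $\Delta(a_0,d)\cup\Delta_1$.

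On this larger disk, $|(H_a\mu)(\tau^j)|\le C_\varepsilon(1+\varepsilon)^j$ for each $\varepsilon>0$. Apply Cauchy's estimates at $z_1$ to \eqref{eq:cauchy} with $p=\tau^j$. We obtain
\[
 |\nu(\tau^j\bar\tau^k)|\le C_\varepsilon(1+\varepsilon)^j\theta^k\qquad(j\ge0,\ k\ge1).
\]
Fix $l\in\mathbb Z$ and take $j=k+l$. The image of $\tau^l\nu$ under $|\tau|^2$ is a compactly supported distribution on $\mathbb R$. The estimate bounds its moments and shows that its Fourier transform has exponential type at most $\theta$. By the Paley--Wiener--Schwartz theorem, it is supported in $[-\theta,\theta]$.

Consequently $\nu(\tau^l\phi(|\tau|^2))=0$ for all $l$ and all $\phi\in C_c^\infty(\theta,\infty)$. Fourier expansion in $\arg\tau$ shows that $\nu=0$ where $|\tau|^2>\theta$, and in particular near $z_0$. The last assertion follows because $z_0$ lies in the closure of the support of $\db\psi$.
\end{proof}

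We use Luecking's theorem \cite{Luecking} in the form proved by Alexandrov and Rozenblum \cite[Theorem~3.1]{AR}: \emph{a compactly supported distribution $\nu$ on $\C$ has finite support if the matrix $(\nu(z^j\bar z^k))_{j,k\ge0}$ has finite rank.} The elimination argument in the next proof follows the one used by Aharonov and Shapiro \cite{AS} for quadrature domains.

\begin{lemma}\label{lem:rational}
The function $f$ is rational.
\end{lemma}

\begin{proof}
\emph{Step 1: $\Sigma\cap\T$ is finite.} Let $z_0\in\Sigma\cap\T$. Apply Lemma~\ref{lem:contact} with $a_0=(1+d)z_0$ and $d$ small. Then
\[
 m(z)=\alpha(z)\bigl(f(z)-f(1/\bar z)\bigr),\qquad\alpha(z_0)\ne0.
\]
If $f'(z_0)\ne0$, then $m$ has no zero in $\D$ near $z_0$. So $\db\psi=0$ there, contrary to $z_0\in\Sigma$. Thus $\Sigma\cap\T$ consists of critical points of $f$.

\emph{Step 2: there is a polynomial $\Phi\ne0$ with $\Phi(f,\bar f)=0$ on $\T$.} The quotient $g=-\overline{\beta/\alpha}$ does not depend on the choice of local section. It is a meromorphic function on $\Omega$, and $g(a)=\overline{f(1/\bar a)}$ for $|a|>1$. By Step 1, some component $G$ of $\Omega\cap\D$ has an arc of $\T$ in its boundary. We claim that
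\begin{equation}\label{eq:boundary}
 g(a)-\overline{f(a)}\longrightarrow0\qquad(a\in G,\ a\to\partial G).
\end{equation}
This is clear at points of $\T\setminus\Sigma$. If $a_0\in G$ and $d=\dist(a_0,\Sigma)$ is small, Lemmas~\ref{lem:continuation} and~\ref{lem:contact} give $|\alpha(a_0)f(a_0)+\beta(a_0)|\le Cd$. Since $\|s_0\|_\infty\ge c$, this forces $|\alpha(a_0)|\ge c$. Hence $|g(a_0)-\overline{f(a_0)}|\le Cd$, which proves \eqref{eq:boundary}.

In particular, $g$ has finitely many poles in $G$, of total order $L$, say. Consider the polynomials
\[
 \Phi(X,Y)=\sum_{i,k=0}^nc_{ik}X^iY^k,\qquad c_{ki}=\overline{c_{ik}}.
\]
They form a real vector space of dimension $(n+1)^2$. Requiring $\Phi(f,g)$ to have no poles in $G$ imposes at most $2nL$ real linear conditions. For large $n$, some nonconstant $\Phi$ satisfies them.

By \eqref{eq:boundary}, the imaginary part of $\Phi(f,g)$ tends to zero at $\partial G$. So $\Phi(f,g)$ is a real constant, which we subtract from $\Phi$. Then $\Phi(f,\bar f)=0$ on an arc of $\T$, and hence on all of $\T$ by real analyticity.

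\emph{Step 3: there is a polynomial $b\ne0$ in $z$ with $b\,\Phi(f,\bar f)\mu=0$.} Put
\[
 \nu=(1-|z|^2)^2\mu,\qquad (Sp)(w)=\nu\Bigl(\frac p{1-w\bar z}\Bigr)\qquad(p\in\A,\ w\in\D).
\]
By \eqref{eq:mu}, $Sp\in H^\infty(\D)$. Comparing Taylor coefficients shows that
\[
 \nu(p\bar q)=\int_\T(Sp)\,\bar q\,\frac{|dz|}{2\pi}
\]
for $q$ analytic near $\overline\D$. With $w=1/\bar a$, relation \eqref{eq:relation} becomes
\[
 w\bigl[S(fp)-fSp\bigr](w)=\mu\bigl(z(1-|z|^2)sp\bigr)-\Lambda(rp),
\]
where $(s,r)\in V$ depends on $w$. As $\dim V=3$, we have $S(fp)=fSp$ on a subspace of codimension at most three.

Therefore $S(f^ip)=f^iSp$ for all $i\le n$ and all $p$ in a subspace of finite codimension in the polynomials. For such $p$ and every polynomial $q$,
\[
 \nu\bigl(\Phi(f,\bar f)\,p\bar q\bigr)=\int_\T\Phi(f,\bar f)\,(Sp)\,\bar q\,\frac{|dz|}{2\pi}=0.
\]
By Luecking's theorem, $\Phi(f,\bar f)\nu$ has finite support, so a nonzero polynomial $b(z)$ annihilates it. Thus $b\,\Phi(f,\bar f)\,\db\psi=0$ in $\D$, and \eqref{eq:local} completes this step.

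\emph{Step 4: continuation to the sphere.} Choose $\varepsilon>0$ such that $f$ is analytic for $|z|<1+\varepsilon$. For $|a|<1+\varepsilon$, put
\[
 h_a=b\,\Phi(f,\overline{f(a)}),\qquad
 \widehat\Psi_a(p)=\mu\Bigl(p\,b\,\bigl[\Phi(f,\overline{f(a)})-\Phi(f,\bar f)\bigr]\kappa_a\Bigr).
\]
The bracket cancels the pole of $\kappa_a$, so $\widehat\Psi_a$ is antiholomorphic in the whole disk $|a|<1+\varepsilon$. By Step 3, it equals $h_a\Psi_a$ in the annulus $1<|a|<1+\varepsilon$.

Outside a discrete set of $a$ we have $h_a\not\equiv0$. For such $a$ in the annulus, \eqref{eq:wronskian} and Lemma~\ref{lem:lower} show that the map
\[
 V\ni(s,r)\longmapsto s\widehat\Psi_a-rh_a\Lambda
\]
has kernel exactly $N_a$. Evaluating at two suitable vectors of $\A$ gives an antiholomorphic $2\times3$ matrix of generic rank two. Its $2\times2$ minors define an antiholomorphic map from $\{|a|<1+\varepsilon\}$ to $V$ that spans $N_a$ at generic points of the annulus.

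Hence $\overline{f(1/\bar a)}$ continues meromorphically to this disk. So $f$ is meromorphic on the Riemann sphere.
\end{proof}

\begin{lemma}\label{lem:finite}
If $f$ is a nonconstant rational function without poles in $\overline\D$, then $f(z)=f(1/\bar z)$ for only finitely many $z\in\D$.
\end{lemma}

\begin{proof}
For rational $u$, write $u^*(z)=\overline{u(1/\bar z)}$. By L\"uroth's theorem, $\C(f,f^*)=\C(B)$ for some rational $B$. This field is invariant under $u\mapsto u^*$, so $B^*$ also generates it. Thus $B(1/\bar z)=\iota(B(z))$ for an anti-M\"obius map $\iota$. Since $\iota$ fixes the infinite set $B(\T)$, it is the reflection in a circle. Changing the generator, we may assume $\iota(\zeta)=1/\bar\zeta$.

Write $f=f_0\circ B$, and let $\zeta_0$ be a pole of $f_0$ on the sphere. Then $B$ omits $\zeta_0$ on $\overline\D$. A fiber of $B$ over a point of $\T$ is invariant under $z\mapsto1/\bar z$ and so meets $\overline\D$. Hence $\zeta_0\notin\T$. After a M\"obius transformation preserving $\T$, we may assume $\zeta_0=\infty$. The maximum principle then gives
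\[
 |B(z)|<1<|B(1/\bar z)|\qquad(z\in\D).
\]

If $f(z)=f(1/\bar z)$, then also $f^*(z)=f^*(1/\bar z)$. Since $B$ is a rational expression in $f$ and $f^*$, this implies $B(z)=B(1/\bar z)$, with finitely many exceptional $z$. Only the exceptional points can lie in $\D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:commute}]
Both sufficiency statements are immediate. Suppose that the compression vanishes and that $\psi$ is not analytic, so that the preceding lemmas apply. Choose $a_0\in\Omega$ close to $\Sigma$, and let $z_0\in\Sigma$ be a nearest point.

By Lemma~\ref{lem:rational} and the identity theorem, the function in Lemma~\ref{lem:contact} is $m(z)=\alpha(z)(f(z)-f(1/\bar z))$, with $\alpha\not\equiv0$. By Lemma~\ref{lem:finite}, it has only finitely many zeros in $\D$ near $z_0$. So $\db\psi$ has finite support there. Since $\psi$ is bounded, these singularities are removable. This contradicts $z_0\in\Sigma$ and proves (i).

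Now return to the domain $D$ and suppose $[T_f,T_\psi]=0$. By (i), $\psi$ is analytic, and Lemma~\ref{lem:kernel} gives
\[
 0=[T_f,T_\psi]\overline{K_v}=(f-f(v))G^\psi_v-(\psi-\psi(v))G_v^f.
\]
Differentiating at $v$ yields $f'\psi''-f''\psi'=0$. Hence $\psi'/f'$ is constant, which proves (ii). On the disk, this last step recovers the result of Choe and Lee \cite{CL99} for bounded analytic pairs.
\end{proof}

\section{Compact commutators}\label{sec:compact}

We use the affine rescalings of \cite[Section~3]{CHLZ}. Let $z_j=(1-\varepsilon_j)\zeta_j$, where $|\zeta_j|=1$ and $\varepsilon_j\to0^+$. Put
\[
 L_j(w)=\zeta_j(1-\varepsilon_jw),\qquad \D_j=L_j^{-1}(\D)\subset\HH,\qquad U_ju=\varepsilon_j\,u\circ L_j.
\]
Functions on $\D_j$ are extended by zero. Thus $U_j:L^2(\D)\to L^2(\HH)$ is an isometry, and $Q_j=U_jQU_j^*$ is the harmonic Bergman projection of $\D_j$. Write $Q_\HH$ for that of $\HH$. Let $\mathbf r_z$ and $\mathbf r^\HH_v$ be the normalized reproducing kernels of $b^2(\D)$ and $b^2(\HH)$. We need the following facts from \cite[Section~3]{CHLZ}.

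\begin{enumerate}
\item[(a)] $Q_j\to Q_\HH$ strongly, and $U_j^*u\to0$ weakly for each $u\in L^2(\HH)$.
\item[(b)] The harmonic Bergman kernels of $\D_j$ converge to that of $\HH$, locally uniformly on $\HH\times\HH$, and in $L^2(\HH)$ when one variable is fixed. In particular, $U_j\mathbf r_{z_j}\to\mathbf r_1^\HH$ in norm.
\item[(c)] An operator $S$ in the algebra generated by the Toeplitz operators with bounded symbols on $b^2(\D)$ is compact if and only if $\|S\mathbf r_z\|_2\to0$ as $|z|\to1$.
\end{enumerate}
Fact (c) is derived there from a theorem of Liu and Lin.

For $\varphi,\psi\in L^\infty(\D)$, call $(\varphi_\infty,\psi_\infty)$ a \emph{limit pair} if it is the weak-star limit in $L^\infty(\HH)^2$ of $(\varphi\circ L_j,\psi\circ L_j)$ for some such sequence $(z_j)$. Every sequence tending to $\T$ has a subsequence that produces a limit pair. The next lemma is proved in \cite{CHLZ} for harmonic symbols, where the convergence is locally uniform.

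\begin{lemma}\label{lem:limit}
For $\varphi,\psi\in L^\infty(\D)$, the commutator $[T_\varphi,T_\psi]$ is compact if and only if $T_{\varphi_\infty}$ and $T_{\psi_\infty}$ commute on $b^2(\HH)$ for every limit pair.
\end{lemma}

\begin{proof}
Let $\psi_j=\psi\circ L_j\to\psi_\infty$ weak-star, and let $E\subset\HH$ be compact. By (b) and dominated convergence, $Q_jM_{\mathbf 1_E}\to Q_\HH M_{\mathbf 1_E}$ in Hilbert--Schmidt norm. If $u\in L^2(\HH)$ is supported in $E$, then $\psi_ju\to\psi_\infty u$ weakly, and hence $Q_j(\psi_ju)\to Q_\HH(\psi_\infty u)$ in norm. By density and (a),
\[
 Q_jM_{\psi_j}Q_j\longrightarrow Q_\HH M_{\psi_\infty}Q_\HH\quad\text{strongly}.
\]
The same holds for $\varphi$. With $S=[T_\varphi,T_\psi]Q$, we obtain
\[
 U_jSU_j^*\longrightarrow[T_{\varphi_\infty},T_{\psi_\infty}]Q_\HH\quad\text{strongly}.
\]

If $S$ is compact, the limit is zero by (a). Conversely, suppose every such limit is zero. Then (b) gives $\|S\mathbf r_{z_j}\|_2\to0$ along every sequence that produces a limit pair. Hence $\|S\mathbf r_z\|_2\to0$ as $|z|\to1$, and (c) applies.
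\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
In a limit pair $(f_\infty,\psi_\infty)$, the function $f_\infty$ is analytic and $f\circ L_j\to f_\infty$ locally uniformly. By Lemma~\ref{lem:limit} and Theorem~\ref{thm:commute} on $\HH$, condition (i) holds if and only if $1,f_\infty,\psi_\infty$ are linearly dependent for every limit pair. The Berezin transform is injective on $L^\infty(\HH)$ and fixes $H^\infty(\HH)$. Thus (i) is equivalent to
\begin{equation}\label{eq:dependent}
 1,\ f_\infty,\ \widetilde\psi_\infty\ \text{ are linearly dependent for every limit pair.}
\end{equation}

The analytic Bergman kernel of $\D_j$ is $K^j_v(w)=(w+\bar v-\varepsilon_jw\bar v)^{-2}$. It converges pointwise to the kernel $K_v$ of $\HH$, and the norms converge, so $K_v^j\to K_v$ in $L^2(\HH)$. The functions
\[
 (v,v')\longmapsto\int(\psi\circ L_j)\,K^j_{v'}\overline{K^j_v}\dd
\]
therefore converge pointwise. They are locally bounded and analytic in $(v,\overline{v'})$, so the convergence is locally uniform with all derivatives. Setting $v'=v$ and dividing by $K^j_v(v)$ gives
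\begin{equation}\label{eq:berezin}
 \widetilde\psi\circ L_j\longrightarrow\widetilde\psi_\infty\quad\text{in }C^\infty_{\rm loc}(\HH).
\end{equation}

\emph{(i)$\Leftrightarrow$(ii).} We have $(1-|L_j(v)|^2)/\varepsilon_j\to2\operatorname{Re}v$. By \eqref{eq:berezin}, the expression in (ii), evaluated at $L_j(v)$, tends to
\[
 (2\operatorname{Re}v)^2|f_\infty'\,\db\widetilde\psi_\infty|
 +(2\operatorname{Re}v)^3|f_\infty'\,\partial^2\widetilde\psi_\infty-f_\infty''\,\partial\widetilde\psi_\infty|.
\]
Since $L_j(1)=z_j$, condition (ii) holds if and only if this function vanishes identically for every limit pair. It does so when $f_\infty$ is constant. Otherwise its vanishing says that $\widetilde\psi_\infty$ is analytic and $\widetilde\psi_\infty'/f_\infty'$ is constant. So (ii) is equivalent to \eqref{eq:dependent}.

\emph{(i)$\Leftrightarrow$(iii).} Fix $R>0$. The disks $L_j^{-1}(D(z_j,R))$ converge to the disk
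\[
 E_R=\{w:|w-1|<|w+1|\tanh R\}\Subset\HH.
\]
By \eqref{eq:berezin}, $d_R(z_j)$ converges to the corresponding quantity for $(f_\infty,\widetilde\psi_\infty)$ on $E_R$, with center $1$. This limit is zero exactly when a nontrivial linear combination of $f_\infty$ and $\widetilde\psi_\infty$ is constant on $E_R$. Both functions are real analytic, so the combination is then constant on $\HH$. Thus, for each $R$, the condition $d_R(z)\to0$ is equivalent to \eqref{eq:dependent}.
\end{proof}

\section{Consequences and examples}\label{sec:examples}

Complex conjugation gives both theorems for a coanalytic first symbol. Theorem~\ref{thm:commute} also solves the Brown--Halmos product problem when one factor is analytic and the other two symbols are arbitrary.

\begin{corollary}\label{cor:product}
Let $f\in H^\infty(\D)$ be nonconstant, and let $\psi,h\in L^\infty(\D)$. If $T_fT_\psi=T_h$ or $T_\psi T_f=T_h$ on $b^2(\D)$, then $\psi$ is constant.
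\end{corollary}

\begin{proof}
Transposition with respect to the bilinear form $\int u_1u_2\dd$ fixes every Toeplitz operator and reverses products. So $T_f$ and $T_\psi$ commute, and $\psi=c_1f+c_2$.

If $c_1\ne0$, then $T_f^2$ is a Toeplitz operator with bounded symbol. Compression to $\A$ shows that this symbol is $f^2$. Applying $T_f^2=T_{f^2}$ to $\overline{K_v}$ gives $(f+f(v))G_v^f=G_v^{f^2}$. By Lemma~\ref{lem:kernel}, evaluation at $v$ gives $v^2f'(v)^2=0$ for all $v$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:real}
Let $f\in H^\infty(\D)$, and let $\psi\in L^\infty(\D)$ be real valued. Then $[T_f,T_\psi]$ is compact if and only if
\[
 (1-|z|^2)^2|f'(z)|\,|\nabla\widetilde\psi(z)|\longrightarrow0\qquad(|z|\to1).
\]
\end{corollary}

\begin{proof}
Since $\widetilde\psi_\infty$ is real, \eqref{eq:dependent} says that $f_\infty$ or $\widetilde\psi_\infty$ is constant in each limit pair. By \eqref{eq:berezin}, this is equivalent to the stated condition.
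\end{proof}

\begin{example}\label{ex:unbounded}
The symbol $1/z$ belongs to $L^p(\D)$ for every $p<2$. For $n\ge0$, integration in polar coordinates gives
\[
 T_{1/z}z^{n+1}=z^n,\qquad
 T_{1/z}\bar z^n=\frac{n+2}{n+1}\,\bar z^{n+1},\qquad
 T_z\bar z^{n+1}=\frac{n+1}{n+2}\,\bar z^n.
\]
So $T_{1/z}$ is bounded and is the inverse of $T_z$; compare the quasihomogeneous pairs in \cite{DZ}. Theorem~\ref{thm:commute} and Corollary~\ref{cor:product} therefore fail for integrable symbols, even when the operators are bounded.
\end{example}

\begin{example}\label{ex:harmonic}
On $\HH$, let $\theta=\arg\zeta\in(-\pi/2,\pi/2)$, a bounded harmonic function. We claim that $T_\theta$ and $T_{\cos4\theta}$ commute on $b^2(\HH)$, although $1,\theta,\cos4\theta$ are linearly independent.

If $h$ is a product of two Bergman kernels, Cauchy's theorem gives
\[
 \int_0^\infty h(re^{i\theta})\,r\,dr=e^{-2i\theta}\int_0^\infty h(r)\,r\,dr.
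\]
Since $\int_{-\pi/2}^{\pi/2}e^{-2i\theta}\cos4\theta\,d\theta=0$, it follows that $T_{\cos4\theta}$ preserves $L^2_a(\HH)$ and $\overline{L^2_a(\HH)}$.

The Mellin expansions in $\zeta^{ix-1}$ and $\bar\zeta^{\,ix-1}$, $x\in\mathbb R$, diagonalize the unitary dilation group on these two summands. In both, the dilation by $\lambda$ acts as $\lambda^{ix}$. By Plancherel's theorem, $T_{\cos4\theta}$ acts as multiplication by
\[
 \int_{-\pi/2}^{\pi/2}e^{\mp2x\theta}\cos4\theta\,d\theta\Big/\int_{-\pi/2}^{\pi/2}e^{\mp2x\theta}\,d\theta.
\]
The two signs give the same function, because $\cos4\theta$ is even. Hence $T_{\cos4\theta}$ is a function of the generator of the dilation group on $b^2(\HH)$. The operator $T_\theta$ commutes with that group, which proves the claim.

On $\D$, take $\varphi=\arg(1-z)$ and $\psi=\cos4\varphi$. We have
\[
 \frac{1-L_j(w)}{\varepsilon_j}=\zeta_jw+\frac{1-\zeta_j}{\varepsilon_j}.
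\]
Along a subsequence, the last term tends to infinity or to a purely imaginary number. Every limit pair is therefore constant or a vertical translate of $(\theta,\cos4\theta)$. By Lemma~\ref{lem:limit}, $[T_\varphi,T_\psi]$ is compact.

Along the radius ending at $1$, the limit pair is $(\theta,\cos4\theta)$. So condition (iii) of Theorem~\ref{thm:compact}, with $\varphi$ in place of $f$, fails. Thus asymptotic affine dependence characterizes compactness for two harmonic symbols \cite{CHLZ}, and for an analytic and an arbitrary symbol, but not for a harmonic and an arbitrary symbol.
\end{example}

\end{document}
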